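\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}

\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
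\renewcommand{\Im}{\operatorname{Im}}

\title[The $H^\infty$-functional calculus of the gradient with measurable coefficients]{The sharp contrast for the $H^\infty$-functional calculus of the gradient with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The applications of the spectral theory on the $S$-spectrum to fractional diffusion are built on the generalized gradient $\nabla_a=\sum_{j=1}^ne_ja_j(x)\partial_j$. We determine exactly when the bounds $m\leq a_j\leq M$, without any regularity, imply that this operator has a bounded $H^\infty$-functional calculus. In every dimension $n\geq 3$ there is an explicit critical contrast $K_n$, and $K_3=4$. If $M/m<K_n$, then for all measurable coefficients, and also for full symmetric coefficient matrices, the gradient is bisectorial, its $H^\infty$-functional calculus is bounded, the Kato square root estimate holds, and the fractional powers of order $\alpha\in(0,1]$ have the domain $H^\alpha$. If $M/m\geq K_n$, even bisectoriality can fail. For $M/m>K_n$ there are smooth coefficients such that the $S$-spectrum of every closed realization of $\nabla_a$ is the whole space.
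\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The spectral theory on the $S$-spectrum makes it possible to form functions of vector operators without passing to a scalar operator of second order. One of its main uses is the nonlocal Fourier law, where the gradient in the heat flux is replaced by one of its fractional powers \cite{CG18,CMS26,CPP19}. These powers are defined by the $H^\infty$-functional calculus, which goes back to McIntosh \cite{Mc86}. It was carried over to the $S$-spectrum in \cite{ACQS16}, and to bisectorial Clifford operators in \cite{MS25}. For operators with commuting components, Colombo, Pinton and Schlosser \cite{CPS23} constructed the four $H^\infty$-functional calculi of the quaternionic fine structures. \medskip

All these constructions produce closed operators. Whether bounded functions give bounded operators is a separate question. It is equivalent to quadratic estimates \cite{CMS25,Mc86}, and a positive answer is what one needs to obtain bounded spectral projectors and to identify the domains of fractional powers. For vector operators, the formulas of the four calculi in \cite{CPS23} all reduce to the $S$-functional calculus, see Remark \ref{rem_Fine_structures}. We therefore study the boundedness of this calculus for the operator which appears in the applications, the \textit{generalized gradient}
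\begin{equation}\label{Eq_Gradient}
\nabla_a=\sum\limits_{j=1}^ne_ja_j(x)\partial_j,\qquad\text{and more generally}\qquad\nabla_A=\sum\limits_{i,j=1}^ne_iA_{ij}(x)\partial_j,
\end{equation}
in the Clifford module $L^2(\R^n,\R_n)$, $n\geq 3$. Here $A(x)$ is a symmetric conductivity matrix with eigenvalues in $[m,M]$, and we call $M/m$ the \textit{contrast}. For a composite material these bounds are all that is known, since the coefficients jump across the interfaces. \medskip

The $S$-spectrum and the fractional powers of $\nabla_a$ were investigated by Colombo, Mantovani and Schlosser \cite{CMS24,CMS26}. The result closest to this paper is due to Mantovani and Schlosser \cite{MS26}, who obtain a bounded $H^\infty$-functional calculus from the $m$-accretivity of $\nabla_a^2$. These works use either the form of the squared operator, which contains derivatives of the coefficients, or a change of variables which makes the coefficients constant. Neither is available for general measurable coefficients. \medskip

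In harmonic analysis, the solution of the Kato square root problem \cite{AHLMT02} led to the bounded calculus of operators $BD$, where $B$ is an accretive multiplication operator and $D$ is self-adjoint with constant coefficients \cite{AAM10,AKM06}, see also \cite{HMP11} for more general $B$ and $D$. This covers the isotropic case $a_1=\dots=a_n$ for any contrast. Perturbations of the frame between two self-adjoint Dirac operators are treated in \cite{BMR18}. In the anisotropic case, however, \eqref{Eq_Gradient} is in general neither self-adjoint nor a multiplicative perturbation of the Dirac operator, and it is not clear that it has a resolvent at all. \medskip

In this paper we find the exact condition. Let $\sigma_n>1$ be the solution of the first equation in
\begin{equation}\label{Eq_Critical_contrast}
\sigma_n^2+\frac{\dist(\sigma_n,n+2\Z)^2}{n-1}=n,\qquad K_n:=\frac{\sigma_n+1}{\sigma_n-1},
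\end{equation}
and call $K_n$ the \textit{critical contrast}. One finds
\begin{equation*}
K_3=4,\qquad K_4=3,\qquad K_5=\frac{8}{3},\qquad K_6=\frac{4+\sqrt{10}}{3},\qquad K_n=1+\frac{2}{\sqrt{n}}+\mathcal{O}\Big(\frac{1}{n}\Big).
\end{equation*}
Our main result, contained in Theorem \ref{thm_Bounded_calculus} and Theorem \ref{thm_Full_spectrum}, is the equivalence
\begin{equation}\label{Eq_Main_result}
\begin{array}{c} \nabla_A\text{ is bisectorial with a bounded }H^\infty\text{-functional calculus} \\ \text{for all measurable symmetric }A\text{ with }m\leq A\leq M \end{array}\quad\Longleftrightarrow\quad\frac{M}{m}<K_n.
\end{equation}
Below the critical contrast the spectral projectors are bounded, and we obtain the estimates
\begin{equation*}
\big\Vert(\nabla_A^2)^{\frac{\alpha}{2}}u\big\Vert\simeq\big\Vert(-\Delta)^{\frac{\alpha}{2}}u\big\Vert,\qquad u\in H^\alpha,\quad 0<\alpha\leq 1,
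\end{equation*}
where $\alpha=1$ is the Kato square root estimate for $\nabla_A^2$. Above the critical contrast there are smooth diagonal coefficients for which every closed realization of $\nabla_a$ has
\begin{equation*}
\sigma_S(\nabla_a)=\R^{n+1}.
\end{equation*}
So in three dimensions the fractional powers of the gradient exist for every material of contrast less than $4$, and for no larger contrast can they be defined for all materials through the $S$-resolvent. This complements the results quoted above, whose hypotheses restrict the regularity or the structure of the coefficients instead of their contrast. \medskip

The proof of the positive half starts from a G\aa rding inequality between $\nabla_A$ and the Dirac operator. The use of a quadratic null Lagrangian for this purpose is the idea of Cordes \cite{Co56} and Talenti \cite{Ta65} for second order equations, and the condition we arrive at is of the same type as the Cordes condition with a parameter in \cite{SS14}. We then realize $\nabla_A$ as the restriction of a larger system to an invariant subspace, and apply the theorem of Axelsson, Keith and McIntosh \cite{AKM06} to that system. \medskip

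For the negative half, the classical radial examples are not sufficient. They need nondiagonal matrices and reach only the contrast $\frac{2(n-1)}{n-2}$, which is larger than $K_n$ for $n\geq 6$. We prove instead a Liouville theorem for separately convex functions. It is dual to a construction by staircase laminates, a method which comes from \cite{AFS08,CFM05,Fa03} and is related to Burkholder's work on martingales \cite{Bu84}. The two halves give a priori different thresholds, and an arithmetic argument shows that they agree for every $n\geq 3$. \medskip

\textit{Plan of the paper}: Section \ref{sec_Preliminaries} fixes the notation and states the theorem from harmonic analysis that we use. In Section \ref{sec_Garding} we study the number $K_n$ and prove the G\aa rding inequality. Section \ref{sec_Calculus} contains the bounded $H^\infty$-functional calculus and its consequences. In Section \ref{sec_Spectrum} we prove the Liouville theorem and construct the counterexamples.

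\section{Preliminary results on Clifford operators and the generalized gradient}\label{sec_Preliminaries}

Let $n\geq 3$ and let $\R_n$ be the real \textit{Clifford algebra} generated by $e_1,\dots,e_n$, with $e_j^2=-1$ and $e_ie_j=-e_je_i$ for $i\neq j$. The \textit{paravectors} $s=s_0+s_1e_1+\dots+s_ne_n$ are identified with $\R^{n+1}$. Those with $s_0=0$ and $|s|=1$ form the sphere $\mathbb{S}$, and for $J\in\mathbb{S}$ we write $\C_J:=\R+J\R$. We equip $\R_n$ with the Euclidean product $x\cdot y$ for which the standard basis is orthonormal. Left and right multiplication by any $J\in\mathbb{S}$ are then skew-symmetric isometries. We consider
\begin{equation*}
V:=L^2(\R^n,\R_n),\qquad(u,v):=\int_{\R^n}u(x)\cdot v(x)dx,\qquad\Vert u\Vert^2:=(u,u),
\end{equation*}
and write $H^\alpha:=H^\alpha(\R^n,\R_n)$ for the Sobolev spaces. For $n=3$, all statements and proofs remain valid with the quaternions $\mathbb{H}$ in place of $\R_3$. \medskip

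We follow the conventions of \cite[Section 2]{MS26}. The \textit{$S$-resolvent set} $\rho_S(T)$ of a closed right linear operator $T$ in $V$ consists of all $s\in\R^{n+1}$ for which $T^2-2s_0T+|s|^2$ has a bounded inverse. Its complement is the \textit{$S$-spectrum} $\sigma_S(T)$. With the right multiplication $\mathcal{I}^Rs:v\mapsto vs$, it is proved in \cite[Theorem 2.4]{CMSadj} that
\begin{equation}\label{Eq_Resolvent_set}
\rho_S(T)=\big\{s\in\R^{n+1}\;\big|\;\mathcal{I}^Rs-T:\dom(T)\rightarrow V\text{ is bijective}\big\}.
\end{equation}
For $\omega\in(0,\frac{\pi}{2})$ let $S_\omega:=\{s\in\R^{n+1}\setminus\{0\}\;|\;|\Arg(s)|<\omega\}$ and $D_\omega:=S_\omega\cup(-S_\omega)$.

\begin{defi}\label{defi_Bisectorial}
A closed right linear operator $T$ is called \textit{bisectorial of angle} $\omega$, if $\sigma_S(T)\subseteq\overline{D_\omega}$ and for every $\varphi\in(\omega,\frac{\pi}{2})$ there is a constant $C_\varphi$ with
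\begin{equation*}
\Vert(\mathcal{I}^Rs-T)^{-1}\Vert\leq\frac{C_\varphi}{|s|},\qquad s\in\R^{n+1}\setminus(D_\varphi\cup\{0\}).
\end{equation*}
\end{defi}

A function on $D_\theta$ is \textit{intrinsic}, if $f(x+Jy)=f_0(x,y)+Jf_1(x,y)$ for all $J\in\mathbb{S}$, with real functions $f_0,f_1$ which satisfy the Cauchy-Riemann equations and are even and odd in $y$, respectively. We call $f$ \textit{decaying}, if $|f(s)|\leq C\min\{|s|,|s|^{-1}\}^\delta$ for some $C,\delta>0$.

\begin{defi}\label{defi_Calculus}
Let $T$ be injective and bisectorial of angle $\omega$, let $\omega<\varphi<\theta<\frac{\pi}{2}$ and $J\in\mathbb{S}$. For a decaying intrinsic function $f$ on $D_\theta$ one sets
\begin{equation}\label{Eq_Calculus}
f(T)v:=\frac{1}{2\pi}\int_{\partial D_\varphi\cap\C_J}(\mathcal{I}^Rs-T)^{-1}vf(s)ds_J,\qquad ds_J=\frac{ds}{J}.
\end{equation}
If $f$ is intrinsic and grows at most polynomially at $0$ and $\infty$, one sets $f(T):=e(T)^{-1}(ef)(T)$, with $e(s)=s^k(1+s^2)^{-k}$ and $k$ large. The operator $T$ has a \textit{bounded $H^\infty$-functional calculus}, if for every $\theta\in(\omega,\frac{\pi}{2})$ there is a constant $C_\theta$, such that $\Vert f(T)\Vert\leq C_\theta\Vert f\Vert_\infty$ for all bounded intrinsic functions $f$ on $D_\theta$.
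\end{defi}

\begin{rem}\label{rem_Complex_structure}
Right multiplication by $\C_J$ turns $V$ into a complex Hilbert space $V_J\cong L^2(\R^n,\C^N)$, $N=2^{n-1}$. Its inner product $(\cdot,\cdot)_J$ has the real part $(\cdot,\cdot)$. Right linear operators are complex linear in $V_J$, and \eqref{Eq_Calculus} is the Riesz-Dunford integral of $f|_{\C_J}$. Hence $f(T)$ coincides with the operator given by the complex $H^\infty$-functional calculus in $V_J$.
\end{rem}

For $u\in H^1$ let $\grad u:=(\partial_1u,\dots,\partial_nu)$, which takes its values in $(\R_n)^n$. Real $n\times n$ matrices act on $(\R_n)^n$ in the obvious way. We also use the map $\Gamma:(\R_n)^n\rightarrow\R_n$ and its adjoint,
\begin{equation*}
\Gamma F:=\sum\limits_{j=1}^ne_jF_j,\qquad\Gamma^*w=(-e_1w,\dots,-e_nw),\qquad|\Gamma^*w|^2=n|w|^2.
\end{equation*}

\begin{defi}
For $0<m\leq M$ let $\mathcal{A}(m,M)$ be the set of measurable functions $A$ on $\R^n$ whose values are real symmetric $n\times n$ matrices with all eigenvalues in $[m,M]$. We define
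\begin{equation*}
\nabla_Au:=\Gamma A\grad u,\qquad\dom(\nabla_A):=H^1.
\end{equation*}
We write $\nabla_a$ if $A$ is diagonal with entries $a=(a_1,\dots,a_n)$, and $\nabla$ if $A$ is the identity.
\end{defi}

The symbol of the Dirac operator $\nabla$ is Hermitian and has the square $|\xi|^2$. Hence $\nabla$ is self-adjoint and injective, and
\begin{equation}\label{Eq_Dirac}
\Vert\nabla u\Vert=\Vert\grad u\Vert,\qquad\Vert\nabla_Au\Vert\leq\sqrt{n}M\Vert\nabla u\Vert,\qquad u\in H^1.
\end{equation}

The harmonic analysis enters through the following theorem of Axelsson, Keith and McIntosh \cite[Theorem 3.1]{AKM06}. We use it in the form given in \cite[Theorem 1.1 and Sections 1, 2.1, 3.1]{AAM10}.

\begin{thm}\label{thm_AKM}
Consider in $L^2(\R^n,\C^N\oplus(\C^N)^n)$ the self-adjoint operator
\begin{equation*}
\Pi:=\begin{pmatrix} 0 & -\dive \\ \grad & 0 \end{pmatrix}
\end{equation*}
on its natural domain. Let $B$ be the multiplication by a bounded measurable matrix, and assume that $\Re(B\Pi z,\Pi z)\geq\delta\Vert\Pi z\Vert^2$ for some $\delta>0$ and all $z\in\dom(\Pi)$. Then $B\Pi$ is bisectorial of an angle $\omega<\frac{\pi}{2}$. For every $\theta\in(\omega,\frac{\pi}{2})$ and every decaying holomorphic function $f$ on the complex double sector of angle $\theta$, one has $\Vert f(B\Pi)\Vert\leq C_\theta\Vert f\Vert_\infty$. The angle $\omega$ and the constants $C_\theta$ depend on $B$ only through $\delta$ and an upper bound for $\Vert B\Vert_\infty$.
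\end{thm}

\section{The critical contrast and a G\aa rding inequality}\label{sec_Garding}

In this section we show that below the critical contrast, the vector $\nabla_Au$ stays at an acute angle to $\nabla u$. Let us first check that \eqref{Eq_Critical_contrast} is meaningful. We set
\begin{equation*}
d(\sigma):=\dist(\sigma,n+2\Z)\in[0,1]\qquad\text{and}\qquad h(\sigma):=\sigma^2+\frac{d(\sigma)^2}{n-1}.
\end{equation*}
The function $h$ is locally Lipschitz with $h'(\sigma)\geq 2\sigma-1$ almost everywhere, so it is strictly increasing on $[\frac{1}{2},\infty)$. Since $h(1)<n\leq h(\sqrt{n})$, there is exactly one $\sigma_n\in(1,\sqrt{n}]$ with $h(\sigma_n)=n$. For example $\sigma_3=\frac{5}{3}$, $\sigma_4=2$ and $\sigma_5=\frac{11}{5}$. \medskip

If $m<M$, then after multiplying both numbers by a positive constant we have
\begin{equation}\label{Eq_Normalization}
m=\sigma-1\quad\text{and}\quad M=\sigma+1\quad\text{for some }\sigma>1.
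\end{equation}
In this normalization $M/m<K_n$ means $\sigma>\sigma_n$, and $M/m>K_n$ means $\sigma<\sigma_n$. The next lemma is the reason why the two halves of \eqref{Eq_Main_result} lead to the same number.

\begin{lem}\label{lem_Arithmetic}
For every $n\geq 3$ one has $d(\sigma_n)\leq 1-\frac{1}{n}$.
\end{lem}

\begin{proof}
Otherwise $|\sigma_n-r|<\frac{1}{n}$ for an integer $r\geq 1$ whose parity differs from that of $n$. In particular $r^2\neq n$. Since $d(r\pm\frac{1}{n})=1-\frac{1}{n}$, we have $h(r\pm\frac{1}{n})=r^2+\frac{1\pm 2r}{n}$. The inequalities $h(r-\frac{1}{n})<n<h(r+\frac{1}{n})$ therefore read
\begin{equation*}
n(r^2-n)<2r-1\qquad\text{and}\qquad n(n-r^2)<2r+1.
\end{equation*}
If $r^2>n$, then $r\geq 2$ and $n(r^2-n)\geq n+(r^2-n)-1=r^2-1\geq 2r-1$. If $r^2<n$, then $n(n-r^2)\geq n\geq\max\{3,r^2+1\}\geq 2r+1$. Both cases are contradictory.
\end{proof}

From now on we write $\one:=(1,\dots,1)\in\R^n$.

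\begin{lem}\label{lem_Pointwise}
Let $M/m<K_n$. Then there are $\kappa>0$ and $c\in(0,m]$, such that
\begin{equation}\label{Eq_Pointwise}
(a\cdot v)(\one\cdot v)-\kappa\big((\one\cdot v)^2-|v|^2\big)\geq c|v|^2,\qquad a\in[m,M]^n,\;v\in\R^n.
\end{equation}
\end{lem}

\begin{proof}
We may assume $m<M$ and \eqref{Eq_Normalization}, so that $\sigma>\sigma_n$. In the \textit{first step} we find $\lambda>0$ with
\begin{equation}\label{Eq_lambda}
(\lambda-\rho)^2+n\lambda(2\sigma-\lambda)>n^2,\qquad\text{for every }\rho\in n+2\Z.
\end{equation}
Let $\rho_0\in n+2\Z$ be closest to $\sigma_n$, and put $\eta:=\sigma_n-\rho_0$ and $\lambda:=\sigma_n+\frac{\eta}{n-1}>0$. By Lemma \ref{lem_Arithmetic} we have $|\lambda-\rho_0|=\frac{n|\eta|}{n-1}\leq 1$, so $\rho_0$ is also closest to $\lambda$. Consequently
\begin{equation*}
d(\lambda)^2+n\lambda(2\sigma_n-\lambda)=\frac{n^2\eta^2}{(n-1)^2}+n\sigma_n^2-\frac{n\eta^2}{(n-1)^2}=nh(\sigma_n)=n^2.
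\end{equation*}
Since $\sigma>\sigma_n$ and $\lambda>0$, this gives \eqref{Eq_lambda}. \medskip

In the \textit{second step} we prove \eqref{Eq_Pointwise} with $\kappa:=\frac{\lambda}{2}$. The left hand side is affine in $a$, so it is enough to consider the finitely many vertices $a=\sigma\one+\tau$, $\tau\in\{-1,1\}^n$. For such a vertex let
\begin{equation*}
\rho:=-\one\cdot\tau\in n+2\Z,\qquad b:=a-\kappa\one,\qquad t:=\one\cdot b=n(\sigma-\kappa)-\rho.
\end{equation*}
Then $|\rho|\leq n$ and $n|b|^2=t^2+n^2-\rho^2$. The smallest eigenvalue of the quadratic form $(b\cdot v)(\one\cdot v)$ is $\frac{1}{2}(t-\sqrt{n}|b|)$. Hence the left hand side of \eqref{Eq_Pointwise} equals
\begin{equation*}
(b\cdot v)(\one\cdot v)+\kappa|v|^2\geq\frac{1}{2}\Big(\lambda+t-\sqrt{t^2+n^2-\rho^2}\Big)|v|^2.
\end{equation*}
By \eqref{Eq_lambda} we have
\begin{equation*}
\lambda^2+2\lambda t=(\lambda-\rho)^2+n\lambda(2\sigma-\lambda)-\rho^2>n^2-\rho^2\geq 0.
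\end{equation*}
This shows both $\lambda+t>0$ and $(\lambda+t)^2>t^2+n^2-\rho^2$, so the last bracket is positive.
\end{proof}

\begin{thm}\label{thm_Garding}
Let $M/m<K_n$ and let $c$ be as in Lemma \ref{lem_Pointwise}. Then for every $A\in\mathcal{A}(m,M)$,
\begin{equation}\label{Eq_Garding}
(\nabla_Au,\nabla u)\geq c\Vert\nabla u\Vert^2,\qquad u\in H^1.
\end{equation}
\end{thm}

\begin{proof}
Fix $x\in\R^n$ and $F\in(\R_n)^n$. Let $\xi_1,\dots,\xi_n$ be an orthonormal basis of eigenvectors of $A(x)$, with eigenvalues $a_1,\dots,a_n$. We define
\begin{equation*}
v_l:=\Big(\sum\limits_{i=1}^n\xi_{li}e_i\Big)\Big(\sum\limits_{j=1}^n\xi_{lj}F_j\Big)\in\R_n,\qquad l\in\{1,\dots,n\}.
\end{equation*}
The first factor lies in $\mathbb{S}$, and $A_{ij}(x)=\sum_la_l\xi_{li}\xi_{lj}$. Therefore
\begin{equation*}
\Gamma A(x)F=\sum\limits_{l=1}^na_lv_l,\qquad\Gamma F=\sum\limits_{l=1}^nv_l,\qquad|F|^2=\sum\limits_{l=1}^n|v_l|^2.
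\end{equation*}
We apply \eqref{Eq_Pointwise} to each of the $2^n$ real coordinates of $v_1,\dots,v_n$ and add the results. This gives
\begin{equation*}
\Gamma A(x)F\cdot\Gamma F-\kappa\big(|\Gamma F|^2-|F|^2\big)\geq c|F|^2.
\end{equation*}
Now choose $F=\grad u(x)$ and integrate. The term with $\kappa$ drops out because of \eqref{Eq_Dirac}.
\end{proof}

\section{The bounded $H^\infty$-functional calculus below the critical contrast}\label{sec_Calculus}

Throughout this section we assume $M/m<K_n$, we take $c$ from \eqref{Eq_Garding}, and we put $C_0:=\sqrt{n}M>c$. Bisectoriality follows from \eqref{Eq_Garding} by the usual argument for accretive perturbations of a self-adjoint operator, see for instance \cite{ADM96}.

\begin{lem}\label{lem_Bisectorial}
For every $A\in\mathcal{A}(m,M)$ the operator $\nabla_A$ is closed, injective and bisectorial of angle $\omega_1:=\arccos(c/C_0)$, and
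\begin{equation}\label{Eq_Ellipticity}
c\Vert\grad u\Vert\leq\Vert\nabla_Au\Vert\leq C_0\Vert\grad u\Vert,\qquad u\in H^1.
\end{equation}
\end{lem}

\begin{proof}
The estimate \eqref{Eq_Ellipticity} follows from \eqref{Eq_Dirac} and \eqref{Eq_Garding}. Since $\nabla$ is injective with dense range, the formula $G\nabla u:=\nabla_Au$ defines a bounded right linear operator $G$ on $V$, with $\Vert G\Vert\leq C_0$ and $(Gv,v)\geq c\Vert v\Vert^2$. So $G$ is invertible, and $\nabla_A=G\nabla$ is closed and injective. \medskip

Let $J\in\mathbb{S}$ and $u=Gv\neq 0$. The number $\zeta:=(G^{-1}u,u)_J=(v,Gv)_J$ satisfies $\Re\zeta\geq c\Vert v\Vert^2$ and $|\zeta|\leq C_0\Vert v\Vert^2$. Hence $|\Arg\zeta|\leq\omega_1$ and $|\zeta|\geq cC_0^{-2}\Vert u\Vert^2$. Let $\varphi\in(\omega_1,\frac{\pi}{2})$ and $s\in\C_J\setminus(D_\varphi\cup\{0\})$. As $\nabla$ is self-adjoint in $V_J$, we get
\begin{equation*}
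\big|\Im\big((sG^{-1}-\nabla)u,u\big)_J\big|\geq cC_0^{-2}\sin(\varphi-\omega_1)|s|\Vert u\Vert^2,\qquad u\in H^1,
\end{equation*}
where $s$ acts as a scalar of $V_J$. The adjoint of the closed operator $sG^{-1}-\nabla$ satisfies the same inequality. Thus $sG^{-1}-\nabla$ is bijective, and its inverse is bounded by a constant times $|s|^{-1}$, uniformly in $J$. The same is then true for $\mathcal{I}^Rs-\nabla_A=G(sG^{-1}-\nabla)$.
\end{proof}

The operator $G$ in this proof is a singular integral operator and not a multiplication, so the theory of \cite{AKM06} does not apply to the product $G\nabla$. We restore locality by enlarging the system.

\begin{thm}\label{thm_Bounded_calculus}
Let $n\geq 3$ and $M/m<K_n$. Then there is an angle $\omega\in(0,\frac{\pi}{2})$, such that for every $A\in\mathcal{A}(m,M)$ the operator $\nabla_A$ is injective and bisectorial of angle $\omega$. Moreover, for every $\theta\in(\omega,\frac{\pi}{2})$ and every bounded intrinsic function $f$ on $D_\theta$,
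\begin{equation}\label{Eq_Bounded_calculus}
\Vert f(\nabla_A)\Vert\leq C_\theta\Vert f\Vert_\infty.
\end{equation}
The angle $\omega$ and the constants $C_\theta$ do not depend on $A$.
\end{thm}

\begin{proof}
Fix $J\in\mathbb{S}$ and identify $\R_n$ with $\C^N$ as in Remark \ref{rem_Complex_structure}. Then $\Gamma$, $\Gamma^*$ and $A(x)$ are complex linear. With $\Lambda:=c+\frac{C_0^2}{4c}$ we define on $\C^N\oplus(\C^N)^n$ the bounded measurable matrix
\begin{equation}\label{Eq_B}
B(x)\begin{pmatrix} g \\ F \end{pmatrix}:=\begin{pmatrix} \Gamma A(x)F+\Lambda(g-\Gamma F) \\ \Gamma^*\Gamma A(x)F-\Lambda\Gamma^*(g-\Gamma F) \end{pmatrix}.
\end{equation}

In the \textit{first step} we verify the assumption of Theorem \ref{thm_AKM}. Every element of $\ran(\Pi)$ has the form $z=(g,\grad u)$ with $g\in V$ and $u\in H^1$. Put $w:=g-\nabla u$. Using \eqref{Eq_Garding} and \eqref{Eq_Dirac}, we get
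\begin{align*}
\Re(Bz,z)&=(\nabla_Au+\Lambda w,g)+(\nabla_Au-\Lambda w,\nabla u) \\
&=2(\nabla_Au,\nabla u)+(\nabla_Au,w)+\Lambda\Vert w\Vert^2 \\
&\geq 2c\Vert\nabla u\Vert^2-C_0\Vert\nabla u\Vert\Vert w\Vert+\Lambda\Vert w\Vert^2\geq c\big(\Vert\nabla u\Vert^2+\Vert w\Vert^2\big)\geq\frac{c}{3}\Vert z\Vert^2.
\end{align*}
So Theorem \ref{thm_AKM} applies to $B\Pi$, with constants which are uniform in $A$. Let $\omega$ be the maximum of the angle from that theorem and $\omega_1$. \medskip

In the \textit{second step} we embed $\nabla_A$ into $B\Pi$. Let $\iota u:=(u,\Gamma^*u)$, so that $\Vert\iota u\Vert^2=(n+1)\Vert u\Vert^2$. For $u\in H^1$ we have $-\dive\Gamma^*u=\nabla u$. Hence $\iota u\in\dom(\Pi)$ and $\Pi\iota u=(\Gamma\grad u,\grad u)$. On this vector both terms with $\Lambda$ in \eqref{Eq_B} vanish, and we obtain
\begin{equation*}
B\Pi\iota u=\iota\nabla_Au,\qquad u\in H^1.
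\end{equation*}
Every $s\in\C_J\setminus\overline{D_\omega}$ lies in the resolvent sets of both operators, by Lemma \ref{lem_Bisectorial} and the first step. It follows that $(s-B\Pi)^{-1}\iota=\iota(s-\nabla_A)^{-1}$. Integration gives $f(B\Pi)\iota=\iota f(\nabla_A)$ for every decaying holomorphic function $f$ on $D_\theta\cap\C_J$. Since $\iota$ is a multiple of an isometry,
\begin{equation*}
\Vert f(\nabla_A)\Vert\leq\Vert f(B\Pi)\Vert\leq C_\theta\Vert f\Vert_\infty.
\end{equation*}
As $\nabla_A$ is injective and bisectorial in the Hilbert space $V_J$, McIntosh's convergence lemma \cite{ADM96,Mc86} extends this estimate to all bounded holomorphic functions on $D_\theta\cap\C_J$. By Remark \ref{rem_Complex_structure} this proves \eqref{Eq_Bounded_calculus}.
\end{proof}

We apply the theorem to the functions which appear in the nonlocal Fourier law \cite{CMS26,MS26}. Let $\sgn(s):=\pm 1$ for $s\in\pm S_\theta$, and
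\begin{equation*}
q_\alpha(s):=(s^2)^{\frac{\alpha}{2}},\qquad p_\alpha(s):=\sgn(s)q_\alpha(s).
\end{equation*}

\begin{cor}\label{cor_Kato}
Let $M/m<K_n$ and $A\in\mathcal{A}(m,M)$. Then, with constants independent of $A$: \medskip

\begin{enumerate}
\item[i)] The spectral projectors $P_\pm:=\frac{1}{2}(1\pm\sgn(\nabla_A))$ are bounded.
\item[ii)] $\dom\big(\sqrt{\nabla_A^2}\big)=H^1$ and $\big\Vert\sqrt{\nabla_A^2}\,u\big\Vert\simeq\Vert\grad u\Vert$.
\item[iii)] For every $\alpha\in(0,1]$, the operators $p_\alpha(\nabla_A)$ and $q_\alpha(\nabla_A)$ have the domain $H^\alpha$, and
\begin{equation*}
\Vert p_\alpha(\nabla_A)u\Vert\simeq\Vert q_\alpha(\nabla_A)u\Vert\simeq\Vert(-\Delta)^{\frac{\alpha}{2}}u\Vert,\qquad u\in H^\alpha.
\end{equation*}
\end{enumerate}
\end{cor}

\begin{proof}
i)\;\;By \eqref{Eq_Bounded_calculus}, the operator $\Sigma:=\sgn(\nabla_A)$ is bounded, and $\Sigma^2=1$. \medskip

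ii)\;\;By the product rule, $L:=\sqrt{\nabla_A^2}=q_1(\nabla_A)$ equals $\Sigma\nabla_A$. The claim follows from i) and \eqref{Eq_Ellipticity}. \medskip

iii)\;\;In $V_J$ the operator $L$ is injective and sectorial, with $L^z=q_z(\nabla_A)$ for complex $z$. The proof of Theorem \ref{thm_Bounded_calculus} gives $\Vert L^z\Vert\leq C_\theta e^{\theta|z|}$ for $\Re z=0$. By ii), the operator $L_0:=(-\Delta)^{\frac{1}{2}}$ has the same domain as $L$, and $\Vert Lu\Vert\simeq\Vert L_0u\Vert$. For $v\in\dom(L_0)\cap\ran(L_0)$, the function $z\mapsto e^{z^2}L^zL_0^{-z}v$ is therefore bounded by $C\Vert v\Vert$ on the lines $\Re z=0$ and $\Re z=1$. The three lines theorem gives $\Vert L^\alpha u\Vert\leq C\Vert L_0^\alpha u\Vert$ for $u=L_0^{-\alpha}v$, and these vectors form a core of $L_0^\alpha$. The same argument with $L$ and $L_0$ interchanged gives the converse, compare \cite{AMN97}. Finally $p_\alpha(\nabla_A)=\Sigma q_\alpha(\nabla_A)$.
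\end{proof}

\begin{rem}
For diagonal coefficients the contrast may be measured in each direction separately, and factors which depend on one variable can be removed. Indeed, let $a_j(x)=b_j(x_j)\widetilde{a}_j(x)$, where $b_j$ is measurable and lies between two positive constants, and $\widetilde{a}_j$ takes values in $[m,M]$ with $M/m<K_n$. The bi-Lipschitz change of variables $y_j=\int_0^{x_j}b_j(t)^{-1}dt$ preserves $H^\alpha$ for $0\leq\alpha\leq 1$, and it makes $\nabla_a$ similar to a gradient with coefficients in $[m,M]$. So the conclusions of Theorem \ref{thm_Bounded_calculus} and Corollary \ref{cor_Kato} hold for $\nabla_a$, with constants that also depend on the bounds for the $b_j$.
\end{rem}

\begin{rem}\label{rem_Fine_structures}
For a quaternionic vector operator $T=e_1T_1+e_2T_2+e_3T_3$ one has $\overline{T}=-T$. Let $f$ be an intrinsic polynomial and $g(s):=-s^{-1}(f(s)-f(-s))$. The formulas for powers in \cite[Section 4]{CPS23} then reduce the harmonic, the polyanalytic and the monogenic calculus to
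\begin{equation*}
\mathcal{D}f(T)=g(T),\qquad\overline{\mathcal{D}}f(T)=(2f'-g)(T),\qquad\Delta f(T)=-\big(s^{-1}(2f'+g)\big)(T).
\end{equation*}
The right hand sides make sense for $T=\nabla_A$ and all polynomially bounded intrinsic functions $f$ on $D_\theta$. By Theorem \ref{thm_Bounded_calculus}, each of them is a bounded operator if the function that is evaluated is bounded.
\end{rem}

\section{The $S$-spectrum above the critical contrast}\label{sec_Spectrum}

In this section we show that $K_n$ cannot be increased. A function on $\R^n$ is called \textit{separately convex}, if it is convex on every line parallel to a coordinate axis. We consider the cone
\begin{equation*}
\mathcal{K}:=\big\{v\in\R^n\;\big|\;a\cdot v=0\text{ for some }a\in[m,M]^n\big\}=\big\{v\in\R^n\;\big|\;L_-(v)\leq 0\leq L_+(v)\big\},
\end{equation*}
where $L_-(v)$ and $L_+(v)$ are the minimum and the maximum of $a\cdot v$ over $a\in[m,M]^n$. The counterexamples rest on the following Liouville theorem.

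\begin{thm}\label{thm_Liouville}
Let $M/m>K_n$, and let $U:\R^n\rightarrow\R$ be continuous and separately convex with $U(v)\leq C(1+|v|^2)$. If $U$ is bounded from above on $\mathcal{K}$, then $U$ is constant.
\end{thm}

\begin{proof}
A convex function on a line which is bounded from above is constant. So it is enough to prove $U\leq\sup_\mathcal{K}U$. After replacing $U$ by $\max\{U-\sup_\mathcal{K}U,0\}$, we may assume that $U\geq 0$ and $U=0$ on $\mathcal{K}$, and we have to show that $U=0$. We also assume \eqref{Eq_Normalization}, so that $1<\sigma<\sigma_n$. \medskip

In the \textit{first step} we select finitely many rays on which the polynomial
\begin{equation*}
g(v):=\sum\limits_{i<j}v_iv_j=\frac{1}{2}\big((\one\cdot v)^2-|v|^2\big)
\end{equation*}
is positive. Let $\rho\in n+2\Z$ be closest to $\sigma$. Then $0<\sigma-1\leq\rho<\sqrt{n}+1<n$, so $k:=\frac{n-\rho}{2}$ is an integer with $1\leq k<n$. For $p>0$ consider the vectors
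\begin{equation*}
a:=(\underbrace{M,\dots,M}_{k},m,\dots,m)\qquad\text{and}\qquad\beta:=(\underbrace{-p,\dots,-p}_{k},1,\dots,1).
\end{equation*}
From $\one\cdot a=n\sigma-\rho$ and $|a|^2=n\sigma^2-2\sigma\rho+n$ we get
\begin{equation}\label{Eq_Cordes_fails}
(\one\cdot a)^2-(n-1)|a|^2=(n-1)(h(\sigma)-n)<0.
\end{equation}
For $p=p_0:=\frac{(n-k)m}{kM}$, the vectors $a$ and $\beta$ are orthogonal and span a plane which contains $\one$. By \eqref{Eq_Cordes_fails} we then have
\begin{equation*}
\frac{(\one\cdot\beta)^2}{|\beta|^2}=n-\frac{(\one\cdot a)^2}{|a|^2}>1,\qquad\text{and also}\qquad\one\cdot\beta=(n-k)\Big(1-\frac{m}{M}\Big)>0.
\end{equation*}
Moreover, $L_-(\beta)=(n-k)m-kMp$ vanishes at $p_0$, while $L_+(\beta)=(n-k)M-kmp$ is positive there. Hence we can fix $p$ slightly larger than $p_0$, such that
\begin{equation}\label{Eq_beta}
\one\cdot\beta>|\beta|\qquad\text{and}\qquad L_-(\beta)<0<L_+(\beta).
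\end{equation}
Let $\mathcal{E}$ be the set of all $y\in\{1,-p\}^n$ with at most $k$ negative entries. Every $y\in\mathcal{E}$ arises from a permutation of $\beta$ by increasing some entries. Increasing an entry by $\tau$ raises $\one\cdot y$ by $\tau$ and $|y|$ by at most $\tau$. So $\one\cdot y>|y|$, and $g>0$ on $\mathcal{E}$. Since $\mathcal{E}$ is finite, we can choose $\gamma>0$ and then $\mu>2$ with
\begin{equation}\label{Eq_Barrier}
0<\mu\big(g(y)-\gamma\big)<2g(y),\qquad y\in\mathcal{E}.
\end{equation}

In the \textit{second step} we prove $U(t\one)=0$ for large $t$ by a maximum principle. Let $W:=U*\chi$, where $\chi\in C_c^\infty(\R^n)$, $\chi\geq 0$ and $\chi(0)>0$. Then $W$ is smooth, nonnegative, separately convex and of at most quadratic growth. By \eqref{Eq_beta}, all permutations of $\beta$ are interior points of the cone $\mathcal{K}$. Hence there is $t_0>0$, such that $W(ty)=0$ for all $t\geq t_0$ and all $y\in\mathcal{E}$ with exactly $k$ negative entries. We claim that
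\begin{equation*}
R(t,y):=\frac{W(ty)}{t^\mu(g(y)-\gamma)},\qquad t\geq t_0,\;y\in\mathcal{E},
\end{equation*}
vanishes identically. Suppose not. Since $\mu>2$, we have $R(t,y)\rightarrow 0$ as $t\rightarrow\infty$, so $R$ attains a maximum $R_0>0$ at some point $(t,y)$. There $\partial_tR\leq 0$, which means
\begin{equation}\label{Eq_Upper}
t\frac{d}{dt}W(ty)\leq\mu W(ty)=\mu R_0t^\mu\big(g(y)-\gamma\big).
\end{equation}
Let $y^i$ be the vector obtained from $y$ by switching the $i$-th entry between $1$ and $-p$. As $R_0>0$, the vector $y$ has fewer than $k$ negative entries, and so $y^i\in\mathcal{E}$ for every $i$. The $i$-th entry of $y^i-y$ is $-(1+p)y_i/|y_i|$. The convexity of $W$ in the $i$-th variable and the maximality of $R_0$ give
\begin{equation*}
ty_i\partial_iW(ty)\geq\frac{|y_i|}{1+p}\big(W(ty)-W(ty^i)\big)\geq R_0t^\mu\frac{|y_i|}{1+p}\big(g(y)-g(y^i)\big)=R_0t^\mu y_i\partial_ig(y),
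\end{equation*}
where the last equality holds because $g$ is affine in each variable. We sum over $i$ and use that $g$ is homogeneous of degree $2$. This yields
\begin{equation*}
t\frac{d}{dt}W(ty)\geq 2R_0t^\mu g(y),
\end{equation*}
which contradicts \eqref{Eq_Upper} and \eqref{Eq_Barrier}. Thus $R=0$, and in particular $W(t\one)=0$ for $t\geq t_0$. Since $U$ is continuous and nonnegative and $\chi(0)>0$, also $U(t\one)=0$ for $t\geq t_0$. \medskip

In the \textit{third step} we consider any $v\notin\mathcal{K}$. Since $U(-\,\cdot)$ satisfies the same assumptions as $U$, we may assume $L_-(v)>0$. Choose $t\geq\max\{t_0,v_1,\dots,v_n\}$, and let $v^j$ be the vector $v$ with its first $j$ entries replaced by $t$. Then $v^0=v$, $v^n=t\one$ and $L_-(v^j)>0$ for every $j$. If we decrease the $j$-th entry of $v^{j-1}$, we reach a point $w^j$ with $L_-(w^j)=0$, and this point lies in $\mathcal{K}$. The vector $v^{j-1}$ lies on the segment from $w^j$ to $v^j$, which is parallel to the $j$-th axis. Hence $U(v^j)=0$ implies $U(v^{j-1})=0$. Starting from $U(v^n)=0$, we arrive at $U(v)=0$.
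\end{proof}

To pass from this theorem to test functions, we use the quasiconvex envelope. Let $\Psi\geq 0$ be a continuous function on real $l\times n$ matrices with $\Psi(F)\leq C(1+|F|^2)$, and let $Q\subset\R^n$ be an open cube. By \cite[Theorem 6.9 and Theorem 5.3]{Da08}, the function
\begin{equation}\label{Eq_Envelope}
\Psi^{qc}(F):=\inf\limits_{\phi\in W_0^{1,\infty}(Q,\R^l)}\frac{1}{|Q|}\int_Q\Psi(F+\grad\phi)dx
\end{equation}
does not depend on $Q$, is continuous, and is convex along every line in a rank one direction. Clearly $0\leq\Psi^{qc}\leq\Psi$. The integral depends continuously on $\phi\in H_0^1(Q,\R^l)$, so the infimum may also be taken over $C_c^\infty(Q,\R^l)$. We apply this with $l=2^n$, and regard $F\in(\R_n)^n$ as the matrix with columns $F_1,\dots,F_n$. For $w\in\R_n$ we define
\begin{equation*}
\Phi(F,w):=\min\limits_{a\in[m,M]^n}\Big|\sum\limits_{j=1}^na_je_jF_j-w\Big|,
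\end{equation*}
and note that
\begin{equation}\label{Eq_Phi_Lipschitz}
|\Phi(F,w)-\Phi(F',w')|\leq\sqrt{n}M|F-F'|+|w-w'|.
\end{equation}

\begin{lem}\label{lem_Corrector}
Let $M/m>K_n$. Then for every open cube $Q$, every $F\in(\R_n)^n$, $w\in\R_n$ and $\eta>0$, there is $\phi\in C_c^\infty(Q,\R_n)$ with
\begin{equation*}
\Vert\phi\Vert_\infty\leq\eta\qquad\text{and}\qquad\int_Q\Phi(F+\grad\phi,w)^2dx\leq\eta^2|Q|.
\end{equation*}
\end{lem}

\begin{proof}
Let $\Psi:=\Phi(\cdot,w)^2$. For any $F\in(\R_n)^n$ and $z\in\R_n$, consider
\begin{equation*}
U(v):=\Psi^{qc}(F_1-v_1e_1z,\dots,F_n-v_ne_nz),\qquad v\in\R^n.
\end{equation*}
Changing one $v_j$ changes only one column of the matrix, so $U$ is separately convex. It is also continuous and of at most quadratic growth. Let $v\in\mathcal{K}$, and choose $a\in[m,M]^n$ with $a\cdot v=0$. Since $e_j(F_j-v_je_jz)=e_jF_j+v_jz$, we obtain
\begin{equation*}
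U(v)\leq\Big|\sum\limits_{j=1}^na_je_jF_j+(a\cdot v)z-w\Big|^2\leq\big(\sqrt{n}M|F|+|w|\big)^2.
\end{equation*}
By Theorem \ref{thm_Liouville}, the function $U$ is constant. As $F$ and $z$ were arbitrary, $\Psi^{qc}$ does not change when one column is changed, and hence $\Psi^{qc}$ is constant. Since $\Psi$ vanishes at $(-m^{-1}e_1w,0,\dots,0)$, this constant is zero. \medskip

Now \eqref{Eq_Envelope} gives $\phi\in C_c^\infty(Q,\R_n)$ which satisfies the integral estimate. Divide $Q$ into $r^n$ equal cubes, and place in each of them a translate of $r^{-1}\phi(r\,\cdot)$. This does not change the integral, and for large $r$ it gives the bound on the supremum.
\end{proof}

\begin{prop}\label{prop_Approximate_eigenfunction}
Let $M/m>K_n$, let $\Omega\subset\R^n$ be an open ball, $s\in\R^{n+1}$ and $\varepsilon>0$. Then there are $u\in C_c^\infty(\Omega,\R_n)$ and $a\in C^\infty(\R^n,[m,M]^n)$, with $a=m\one$ outside a compact subset of $\Omega$, such that
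\begin{equation*}
\Vert u\Vert=1\qquad\text{and}\qquad\Vert\nabla_au-us\Vert\leq\varepsilon.
\end{equation*}
\end{prop}

\begin{proof}
In the \textit{first step} we construct $u$. Fix $\psi\in C_c^\infty(\Omega,\R_n)$ with $\Vert\psi\Vert=1$, and let $\eta>0$. Choose finitely many disjoint open cubes $Q_i\subset\Omega$ with centers $x_i$, whose closures cover $\supp\psi$, and which are so small that
\begin{equation*}
|\psi-\psi(x_i)|\leq\eta\qquad\text{and}\qquad|\grad\psi-\grad\psi(x_i)|\leq\eta\qquad\text{on }Q_i.
\end{equation*}
Let $\phi_i$ be the function from Lemma \ref{lem_Corrector} for the cube $Q_i$, with $F=\grad\psi(x_i)$ and $w=\psi(x_i)s$. Put $u:=\psi+\sum_i\phi_i$ and $\delta(x):=\Phi(\grad u(x),u(x)s)$. By \eqref{Eq_Phi_Lipschitz},
\begin{equation*}
\delta\leq\Phi\big(\grad\psi(x_i)+\grad\phi_i,\psi(x_i)s\big)+\big(\sqrt{n}M+2|s|\big)\eta\qquad\text{on }Q_i,
\end{equation*}
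and $\delta=0$ outside the closures of the cubes. Consequently
\begin{equation}\label{Eq_Defect}
\Vert\delta\Vert_{L^2}\leq\big(1+\sqrt{n}M+2|s|\big)\eta|\Omega|^{\frac{1}{2}}\qquad\text{and}\qquad\Vert u\Vert\geq 1-\eta|\Omega|^{\frac{1}{2}}.
\end{equation}

In the \textit{second step} we choose the coefficients. By continuity, every point of $\supp u$ has a neighborhood with closure in $\Omega$, on which
\begin{equation}\label{Eq_Near_minimizer}
\Big|\sum\limits_{j=1}^na_je_j\partial_ju(x)-u(x)s\Big|\leq\delta(x)+\eta
\end{equation}
holds with one constant vector $a\in[m,M]^n$. On the complement of $\supp u$ it holds with $a=m\one$. We pass to a finite subcover of $\R^n$ and combine these constant vectors by a smooth partition of unity. Since the left hand side of \eqref{Eq_Near_minimizer} is convex in $a$, the resulting function $a(x)$ satisfies \eqref{Eq_Near_minimizer} everywhere. It equals $m\one$ outside a compact subset of $\Omega$, and
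\begin{equation*}
\Vert\nabla_au-us\Vert\leq\Vert\delta\Vert_{L^2}+\eta|\Omega|^{\frac{1}{2}}.
\end{equation*}
In view of \eqref{Eq_Defect}, it remains to take $\eta$ small and to normalize $u$.
\end{proof}

We can now prove the second half of \eqref{Eq_Main_result}.

\begin{thm}\label{thm_Full_spectrum}
Let $n\geq 3$ and $M/m\geq K_n$. Then there are coefficients $a\in C^\infty(\R^n,[m,M]^n)$ with the following properties: \medskip

\begin{enumerate}
\item[i)] For no $s\in\R^{n+1}$ is the operator $\mathcal{I}^Rs-\nabla_a:H^1\rightarrow V$ bijective. In particular, $\nabla_a$ is not bisectorial.
\item[ii)] If $M/m>K_n$, then every closed right linear operator $T$ in $V$ which extends the restriction of $\nabla_a$ to $C_c^\infty(\R^n,\R_n)$ satisfies $\sigma_S(T)=\R^{n+1}$.
\end{enumerate}

\medskip

The same can be achieved with coefficients which are constant outside a given ball and smooth except at its center.
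\end{thm}

\begin{proof}
Let $(s_l)$ be a dense sequence in $\R^{n+1}$, and let $\Omega_l$ be balls with disjoint closures which tend to infinity. For the last statement, take instead balls which lie in the given ball and shrink to its center. Put $M_l:=M$ if $M/m>K_n$, and $M_l:=M+\frac{1}{l}$ if $M/m=K_n$. Proposition \ref{prop_Approximate_eigenfunction}, with the bounds $m$ and $M_l$, gives $u_l\in C_c^\infty(\Omega_l,\R_n)$ and coefficients $a^l$ with
\begin{equation*}
\Vert u_l\Vert=1\qquad\text{and}\qquad\Vert\nabla_{a^l}u_l-u_ls_l\Vert\leq\frac{1}{l}.
\end{equation*}
We define
\begin{equation*}
a:=m\one+\sum\limits_{l=1}^\infty\frac{M-m}{M_l-m}(a^l-m\one).
\end{equation*}
The summands have disjoint supports, so $a$ has the stated regularity and takes values in $[m,M]^n$. On $\Omega_l$ we have $|a_j-a_j^l|\leq M_l-M$ for every $j$. Hence, for every $s\in\R^{n+1}$,
\begin{equation}\label{Eq_Weyl_sequence}
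\Vert\nabla_au_l-u_ls\Vert\leq\frac{1}{l}+|s-s_l|+\sqrt{n}(M_l-M)\Vert\grad u_l\Vert.
\end{equation}
We pass to a subsequence along which $s_l\rightarrow s$. \medskip

i)\;\;The right hand side of \eqref{Eq_Weyl_sequence}, divided by $\Vert u_l\Vert_{H^1}\geq 1$, tends to zero. So the bounded operator $\mathcal{I}^Rs-\nabla_a:H^1\rightarrow V$ is not bounded from below. By the open mapping theorem it is not bijective. \medskip

ii)\;\;Here $M_l=M$, so $\Vert Tu_l-u_ls\Vert\rightarrow 0$ while $\Vert u_l\Vert=1$. By the closed graph theorem, $\mathcal{I}^Rs-T$ is not bijective, and \eqref{Eq_Resolvent_set} gives $s\in\sigma_S(T)$.
\end{proof}

\begin{rem}
For $M/m>K_n$, bisectoriality is not restored by slow variation of the coefficients. Take $u$ and $a$ from Proposition \ref{prop_Approximate_eigenfunction} with $s=e_1$. The dilated functions $u_r:=u(\cdot/r)$ and $a_r:=a(\cdot/r)$ satisfy
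\begin{equation*}
\Big\Vert\nabla_{a_r}u_r-u_r\frac{e_1}{r}\Big\Vert\leq\frac{\varepsilon}{r}\Vert u_r\Vert.
\end{equation*}
We let $\varepsilon\rightarrow 0$, choose $r$ large for each $\varepsilon$, and place translates of these examples in disjoint balls. This gives smooth coefficients with arbitrarily small Lipschitz constant, for which the resolvent estimate in Definition \ref{defi_Bisectorial} fails.
\end{rem}

\begin{rem}
For $n=2$, the inequality \eqref{Eq_lambda} holds with $\lambda=1$ whenever $\sigma>\frac{5}{4}$. The second step in the proof of Lemma \ref{lem_Pointwise} and all later arguments of Sections \ref{sec_Garding} and \ref{sec_Calculus} then apply, so Theorem \ref{thm_Bounded_calculus} and Corollary \ref{cor_Kato} hold in the plane for $M/m<9$. We have not determined the optimal contrast in that case.
\end{rem}

\end{document}
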